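\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Thermal Spectral Functions of Local Operators in the Tomonaga-Luttinger Model: Poles, Line Shapes and a Universal Lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I obtain the retarded Green function of a local operator in a Tomonaga-Luttinger liquid with any number of velocities, at any nonzero temperature, as an explicit sum over simple poles. The sum gives the real and imaginary parts together and yields the thermal scaling function of the divergent peaks. For interactions of finite range, treated without any cutoff prescription, I show that the nearest singularity in the complex frequency plane stays exactly where the linear theory puts it, at every temperature and almost every momentum. The lifetime is therefore universal, although curvature of the boson dispersion can replace the pole by an essential singularity.
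\end{abstract}

\maketitle

In the Tomonaga-Luttinger model \cite{TL,Bos} a local operator excites several independent chiral bosons, and its spectral function has a singularity for each of their velocities \cite{MSV}. Strong \cite{Strong} wrote the ground state spectral function of a general local operator as a convolution with one factor per boson, reduced it to a double integral for four bosons, and read off the exponents. He noted that the prescription does not supply the real part of the Green function and does not treat the cutoff correctly. Hypergeometric forms have since been found at $T=0$ for two pairs of velocities \cite{IFG,OTS} and, for density and boson correlations, for any number of pairs \cite{OC}. Less is known at $T>0$. Closed forms exist when only two chiral bosons take part \cite{SB,Orgad}, and their poles are familiar from conformal field theory \cite{BSS}. For the model with spin there are numerical results \cite{NS} and Orgad's double convolution \cite{Orgad}, which becomes a single integral when spin rotation is a symmetry. Orignac and Citro \cite{OC} argued that each peak should take a thermal scaling form, and left its calculation as an open problem. Damping rates linear in $T$ have been extracted from the real space Green function \cite{LeHur,YGMP}, in one case for fast chiral electrons with an interaction of finite range \cite{NM}. As for the cutoff, the shape of the potential is known to affect the line shape at fixed momentum at $T=0$ \cite{MM}.

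I give here three results for $T>0$. The first, Eq.~(\ref{eq:G}), is the full Green function for any number of velocities, with no integrals left to do. The second, Eq.~(\ref{eq:peak}), is the scaling function asked for in Ref.~\cite{OC}. The third concerns the true model with a momentum dependent interaction. Its nearest complex singularity lies at a distance from the real axis, Eq.~(\ref{eq:rate}), that depends only on the couplings at zero momentum transfer. All three come from displacing the time by half the inverse temperature, a device common in thermal field theory \cite{Dod}, which here makes the correlation function smooth and positive.

Let $\Phi$ be an exponential of the boson fields, such as an electron, pair or density wave operator. Suppose it couples to $N\ge2$ chiral bosons with distinct nonzero velocities $v_1<\dots<v_N$ and exponents $a_j>0$. Left movers have $v_j<0$. In Ref.~\cite{Strong}, $N\le4$ and $a_j=-p_j$. Put $A=\sum_ja_j$, $\beta=1/T$ and $\kappa=\pi T$, and measure $k$ from the wave vector carried by $\Phi$. For linear dispersions, bosonization gives \cite{Bos,Orgad}
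\begin{equation}
W(x,t)=\langle\Phi^\dagger(x,t)\Phi(0,0)\rangle
=\prod_j\left[\frac{\kappa}{i\sinh\kappa(t-x/v_j-i0)}\right]^{a_j},
\end{equation}
which also fixes my normalization of $\Phi$. Define
\begin{equation}
P(x,t)=W(x,t-i\beta/2)=\prod_j\left[\frac{\kappa}{\cosh\kappa(t-x/v_j)}\right]^{a_j},
\qquad P_k(t)=\int dx\,e^{-ikx}P(x,t).
\label{eq:P}
\end{equation}
The opposite operator ordering has correlation function $W(x,t-i\beta)$. With $\eta=1$ for fermionic and $\eta=-1$ for bosonic operators, the retarded function and the spectral function $\rho=-{\rm Im}\,G/\pi$ are therefore
\begin{align}
G(k,\omega)&=-i\int_0^\infty dt\,e^{i\omega t}\,[P_k(t+i\beta/2)+\eta P_k(t-i\beta/2)],
\label{eq:Gdef}\\
\rho(k,\omega)&=f(\omega)S(k,\omega),\qquad
S(k,\omega)=\int_{-\infty}^{\infty}\frac{dt}{2\pi}\,e^{i\omega t}P_k(t),
\label{eq:S}
\end{align}
where $f(\omega)=e^{\beta\omega/2}+\eta e^{-\beta\omega/2}$. Note that $P_k(-t)=P_{-k}(t)=P_k(t)^*$ for real $k$ and $t$. In estimates I use units in which $k$, $x$ and $t$ are pure numbers, and $C$ and $c$ are positive constants that may depend on the model, the operator and $T$.

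To evaluate $P_k(t)$, fix $t>0$ and $k>0$. As a function of complex $x$, the $j$th factor of $P$ is analytic off the line ${\rm Re}\,x=v_jt$. Since $|\cosh z|\ge|\sinh{\rm Re}\,z|$, it is bounded away from that line and decays as $|{\rm Re}\,x|\to\infty$. The factor $e^{-ikx}$ decays in the lower half plane. The real axis can thus be pushed down into $N$ loops $x=v_jt+y$, $y\in{\cal C}$. Here ${\cal C}$ consists of the straight segments from $-d-i\infty$ to $-d$, from $-d$ to $d$, and from $d$ to $d-i\infty$, with $2d<t\min_{l\ne j}|v_j-v_l|$. On the $j$th loop each factor with $l\neq j$ has the absolutely and uniformly convergent expansion
\begin{equation}
\left[\frac{\kappa}{\cosh z_l}\right]^{a_l}=(2\kappa)^{a_l}\sum_{n_l\ge0}\frac{(-1)^{n_l}(a_l)_{n_l}}{n_l!}\,e^{-(a_l+2n_l)z_l},
\qquad z_l=\kappa\,\frac{|v_j-v_l|t+{\rm sgn}(v_j-v_l)\,y}{|v_l|},
\end{equation}
with $(a)_n=\Gamma(a+n)/\Gamma(a)$. A term of the product is labelled by $n=(n_l)_{l\ne j}$ and is proportional to $e^{-\gamma_{jn}t-\lambda_{jn}y}$, where
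\begin{equation}
\gamma_{jn}=\kappa\sum_{l\ne j}(a_l+2n_l)\left|1-\frac{v_j}{v_l}\right|,\qquad
\lambda_{jn}=\kappa\sum_{l\ne j}(a_l+2n_l)\frac{{\rm sgn}(v_j-v_l)}{|v_l|}.
\label{eq:gamma}
\end{equation}
The remaining integral is, with $p=k-i\lambda_{jn}$,
\begin{equation}
\int_{\cal C}dy\,e^{-ipy}\left[\frac{\kappa}{\cosh(\kappa y/v_j)}\right]^{a_j}
=(2\kappa)^{a_j-1}|v_j|\,B\!\left(\frac{a_j}{2}+\frac{iv_jp}{2\kappa},\frac{a_j}{2}-\frac{iv_jp}{2\kappa}\right).
\end{equation}
For real $p>0$ the loop can be straightened, and this is Euler's beta integral. Both sides are analytic for ${\rm Re}\,p>0$, so it holds there as well. Integrating term by term gives
\begin{align}
P_k(t)&=\sum_{j,n}R_{jn}\,e^{-i\Omega_{jn}t},\qquad \Omega_{jn}=v_jk-i\gamma_{jn},
\label{eq:series}\\
R_{jn}&=(2\kappa)^{A-1}|v_j|\,B\!\left(\frac{a_j}{2}+\zeta,\frac{a_j}{2}-\zeta\right)\prod_{l\ne j}\frac{(-1)^{n_l}(a_l)_{n_l}}{n_l!},
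\qquad \zeta=\frac{v_j(\lambda_{jn}+ik)}{2\kappa}.
\label{eq:R}
\end{align}
Complex conjugation shows that the same formulas hold for $k<0$.

Passing to frequency requires a bound on the coefficients. The left side of the identity
\begin{equation}
\Gamma\!\left(\frac a2+\zeta\right)\Gamma\!\left(\frac a2-\zeta\right)
=\frac{\pi}{\sin\pi(a/2-\zeta)}\,\frac{\Gamma(a/2+\zeta)}{\Gamma(1-a/2+\zeta)}
\label{eq:refl}
\end{equation}
is even in $\zeta$, so one may take ${\rm Re}\,\zeta\ge0$. The ratio on the right behaves as $\zeta^{a-1}$, and the modulus of the sine is at least $\sinh(\beta|v_jk|/2)$. Hence, uniformly for $|k|\ge k_0>0$,
\begin{equation}
r_{jn}\equiv e^{\beta|v_jk|/2}|R_{jn}|\le C\,(|k|+|\lambda_{jn}|)^{a_j-1}\prod_{l\ne j}(1+n_l)^{a_l-1}.
\label{eq:bound}
\end{equation}
With $|n|=\max_ln_l$, it follows that
\begin{equation}
\sum_{L\le|n|<2L}r_{jn}\le CL^{A-1}\quad(L\ge1+|k|),\qquad
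\sum_{|n|<1+|k|}r_{jn}\le C|k|^{A-1}.
\label{eq:shell}
\end{equation}
For the first sum, choose an index $i$ with $n_i\ge L$, whose factor in Eq.~(\ref{eq:bound}) is at most $CL^{a_i-1}$. As $n_i$ varies, $\lambda_{jn}$ runs through an arithmetic progression with nonzero step and terms of size $O(L)$. The sum of $(|k|+|\lambda_{jn}|)^{a_j-1}$ over $n_i$ is therefore at most $CL^{a_j}$. Each of the other indices contributes $CL^{a_l}$. In the second sum $|k|+|\lambda_{jn}|$ is comparable to $|k|$, and the bound is immediate.

Since $\gamma_{jn}\ge c(1+|n|)$, the series (\ref{eq:series}) converges for all complex $t$ with ${\rm Re}\,t>0$. For real $t>0$ and $|\tau|\le\beta/2$ it gives $|P_k(t+i\tau)|\le\sum r_{jn}e^{-\gamma_{jn}t}$, and negative times follow by symmetry. By Eq.~(\ref{eq:shell}), $t^M$ times this bound is integrable for any integer $M\ge0$ with $M>A-2$. If $A<2$ one can take $M=0$. The boundary values in Eq.~(\ref{eq:Gdef}) are then integrable functions with no delta function at $t=0$, and termwise integration gives the first result:
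\begin{equation}
G(k,\omega)=\sum_{j=1}^N\sum_n\frac{f(\Omega_{jn})\,R_{jn}}{\omega-\Omega_{jn}},\qquad k\ne0.
\label{eq:G}
\end{equation}
The sum converges absolutely and locally uniformly away from the poles. For $A\ge2$ the function $G$ is defined only up to a cutoff dependent polynomial in $\omega$, and the same argument shows that Eq.~(\ref{eq:G}) holds after $M$ differentiations in $\omega$. The spectral function has no such ambiguity. Because $P_k$ is bounded, one can omit $|t|<\epsilon$ from Eq.~(\ref{eq:S}) and let $\epsilon\to0$, so that for every $A$
\begin{equation}
\rho(k,\omega)=-\frac{f(\omega)}{\pi}\lim_{\epsilon\to0^+}{\rm Im}\sum_{j,n}\frac{R_{jn}\,e^{i(\omega-\Omega_{jn})\epsilon}}{\omega-\Omega_{jn}}.
\end{equation}

The Green function thus has no branch cuts at $T>0$, whatever the exponents and velocities. Its only singularities are simple poles, in a tower below each of the points $\omega=v_jk$. No term of Eq.~(\ref{eq:G}) vanishes, since the gamma function has no zeros and those of $f$ are purely imaginary. Poles in one tower can coincide, and their residues then add, but the top pole $\Omega_{j0}$ is never shared.

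For example, take velocities $\pm v$ and $a_1=a_2=1$. Both towers are geometric series, and they add up to $P_k(t)=2\pi\kappa v\sin(vkt)/[\sinh(2\kappa t)\sinh(\beta vk/2)]$, in agreement with the elementary transform of Eq.~(\ref{eq:P}). For the spinless electron the exponents are $1+\alpha/2$ and $\alpha/2$, where $\alpha$ is the anomalous exponent. The highest pole has damping $\pi T\alpha$, which is Le Hur's rate \cite{LeHur}. With spin, a right moving electron has exponents $\frac12+\alpha_\nu$ at $v_\nu$ and $\alpha_\nu$ at $-v_\nu$, where $\nu=c,s$ and $\alpha_\nu=(K_\nu+K_\nu^{-1}-2)/8$. Now $\alpha=2\alpha_c+2\alpha_s$ and $A=1+\alpha$. Label the slower and faster sectors by $<$ and $>$, and put $u=v_</v_>$. The top poles under the two right moving peaks have dampings
\begin{equation}
\gamma_<=\pi T\left[\alpha+\frac{1-u}{2}\right],\qquad
\gamma_>=\pi T\left[2\alpha_>+\frac{2\alpha_<}{u}+\frac{1-u}{2u}\right],
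\label{eq:spin}
\end{equation}
so the slower excitation is always the longer lived.

The zero temperature singularity at $\omega=v_jk$ is built by the $j$th tower. Its exponent is $A_j-1$, where $A_j=A-a_j$ \cite{Strong}. Suppose that it diverges, $A_j<1$, and that $A<2$, which is the range considered in Ref.~\cite{OC}. Let $E=v_jk\to+\infty$ with $T$ and $\delta=\omega-E$ fixed. Equation~(\ref{eq:refl}) gives
\begin{equation}
f(\Omega_{jn})\,B\!\left(\frac{a_j}{2}+\zeta,\frac{a_j}{2}-\zeta\right)\sim
\frac{2\pi}{\Gamma(a_j)}\left(\frac{E}{2\kappa}\right)^{a_j-1}
\exp\frac{i\pi(v_j\lambda_{jn}-\gamma_{jn})}{2\kappa}.
\end{equation}
By Eq.~(\ref{eq:gamma}), $v_j\lambda_{jn}-\gamma_{jn}=-\kappa\sum_{l\ne j}(a_l+2n_l)\,{\rm sgn}(1-v_j/v_l)$. The phase therefore cancels the signs $(-1)^{n_l}$ in $R_{jn}$ and leaves $e^{-i\pi(A_j^+-A_j^-)/2}$, where $A_j^\pm$ is the sum of the $a_l$ with $\pm(1-v_j/v_l)>0$.

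The limit may be taken term by term. After multiplication by $E^{1-a_j}$, Eq.~(\ref{eq:bound}) bounds the terms of the $j$th tower independently of $E$. A shell $L\le|n|<2L$ then contributes at most $CL^{A_j-1}$ if $a_j\le1$ and $CL^{A-2}$ if $a_j>1$, and both are summable over $L=2^m$. In any other tower the denominators exceed $c(|k|+|n|)$. By Eq.~(\ref{eq:shell}) its sum is $O(E^{A-2})$, which is negligible against $E^{a_j-1}$. Writing $(\delta+i\gamma)^{-1}=-i\int_0^\infty dt\,e^{i\delta t-\gamma t}$ and summing the binomial series gives the second result:
\begin{equation}
\lim_{E\to\infty}\frac{G(k,E+\delta)}{E^{a_j-1}}
=-\frac{2\pi i|v_j|}{\Gamma(a_j)}\,e^{-i\pi(A_j^+-A_j^-)/2}\,\kappa^{A_j-1}
\int_0^\infty\frac{ds\;e^{is\delta/\kappa}}{\prod_{l\ne j}\sinh^{a_l}(|1-v_j/v_l|\,s)}.
\label{eq:peak}
\end{equation}
This is $T^{A_j-1}$ times a function of $\delta/T$, the form expected in Ref.~\cite{OC}, and it applies to fermionic as well as bosonic operators. For $|\delta|\gg T$ the endpoint $s=0$ dominates, and the limiting line shape becomes
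\begin{equation}
\rho\simeq\frac{2|v_j|\,\Gamma(1-A_j)\,E^{a_j-1}}{\Gamma(a_j)\prod_{l\ne j}|1-v_j/v_l|^{a_l}}\,\sin(\pi A_j^\pm)\,|\delta|^{A_j-1},\qquad \pm\delta>0.
\end{equation}
The tails thus reproduce Strong's exponent and the asymmetry of the zero temperature peaks found in Ref.~\cite{OC}.

I now turn to the cutoff. For an interaction of finite range, the $j$th boson has a signed dispersion $\varepsilon_j(q)$, and the squared Bogoliubov coefficient $a_j(q)$ depends on $q>0$. I assume that $a_j(q)\ge0$ is bounded, that $\varepsilon_j$ is smooth with $\varepsilon_j(q)/(v_jq)\ge c$, and that
\begin{equation}
a_j(q)=a_j+O(q^2),\qquad g_j(q)\equiv v_jq-\varepsilon_j(q)=\tfrac13b_jq^3+O(q^5),
\end{equation}
with $a_j>0$ and distinct $v_j$ as before. This is the behavior produced by smooth, even, decaying couplings in a stable model. In the usual Gaussian average for $\ln W$ \cite{Bos,MM}, emission and absorption of a boson have weights $(1+n_B)a_j(q)/q$ and $n_Ba_j(q)/q$, where $n_B$ is the Bose function. The shift $t\to t-i\beta/2$ multiplies these by $e^{\mp\beta|\varepsilon_j|/2}$, which makes them equal. The exact correlation function is therefore
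\begin{equation}
P=Z\,e^{-\sum_j\Psi_j},\qquad
\Psi_j=\int_0^\infty dq\,m_j(q)\,(1-\cos\theta_j),\qquad
m_j(q)=\frac{a_j(q)}{q\sinh(\beta|\varepsilon_j(q)|/2)},
\label{eq:exact}
\end{equation}
where $\theta_j=qx-\varepsilon_j(q)t=qy_j+tg_j(q)$ and $y_j=x-v_jt$. The constant $Z>0$ contains the normalization of $\Phi$, which for the electron is fixed by $\int\rho\,d\omega=1$. The integrals converge with no cutoff, $P$ is positive, and Eq.~(\ref{eq:S}) still holds.

Put $w_j=\kappa a_j/|v_j|$. The difference $m_j(q)-2w_j/\pi q^2$ is integrable, and bounded near $q=0$, so
\begin{equation}
\Psi_j=\frac{2w_j}{\pi}\int_0^\infty\frac{dq}{q^2}\,(1-\cos\theta_j)+O(1).
\end{equation}
Changing $\theta_j$ by at most $Ctq^r$ on $q\le1$, and arbitrarily on $q>1$, changes this integral by at most $\int_0^1dq\,q^{-2}\min(2,Ctq^r)+2=O(1+t^{1/r})$. Taking $r=3$ and then $r=5$ gives, uniformly in $x$ and $t\ge0$,
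\begin{align}
\Psi_j&=w_j|y_j|+O(1+t^{1/3}),
\label{eq:E1}\\
\Psi_j&=w_j\ell_j\,F\!\left({\rm sgn}(b_j)\,y_j/\ell_j\right)+O(1+t^{1/5}),
\qquad F(\xi)=\frac2\pi\int_0^\infty\frac{dq}{q^2}\left[1-\cos\left(q\xi+\frac{q^3}{3}\right)\right],
\label{eq:E2}
\end{align}
where $\ell_j=(|b_j|t)^{1/3}$ and the second form assumes $b_j\ne0$. The same comparison shows that $F(\xi)-|\xi|$ is bounded.

Away from its own ray a boson obeys a better estimate. Suppose $|y_j|\ge ct$, and choose $q_0$ with $|g_j'|\le c/2$ on $[0,q_0]$. There $s(q)=\theta_j/y_j=q+(t/y_j)g_j(q)$ is increasing, with $s'=1+O(q^2)$. Changing variables from $q$ to $s$ gives the identity
\begin{align}
\Psi_j-w_j|y_j|={}&\int_0^{q_0}dq\left[m_j-\frac{2w_js'}{\pi s^2}\right](1-\cos\theta_j)
+\int_{q_0}^\infty dq\,m_j(1-\cos\theta_j)\nonumber\\
&-\frac{2w_j}{\pi}\int_{s(q_0)}^\infty\frac{ds}{s^2}\,(1-\cos sy_j).
\label{eq:E3}
\end{align}
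The square bracket is uniformly bounded, so the right side is $O(1)$.

By Eq.~(\ref{eq:E1}), $P=\exp[-D+O(1+t^{1/3})]$, where $D=\sum_lw_l|x-v_lt|$ is convex and piecewise linear in $x$. Near the $j$th ray, with $x=v_jt+y$,
\begin{equation}
D=\gamma_{j0}t+\lambda_{j0}y+w_j|y|\qquad\Big(|y|\le t\min_{l\ne j}|v_j-v_l|\Big),
\label{eq:D}
\end{equation}
and for all other $y$ the right side is a lower bound. The minimum of $D$ over $x$ is thus $\gamma_*t$, with
\begin{equation}
\gamma_*=\min_j\gamma_{j0}=\pi T\,\min_j\sum_{l\ne j}a_l\left|1-\frac{v_j}{v_l}\right|.
\label{eq:rate}
\end{equation}
A boson attains the minimum when $|\lambda_{j0}|\le w_j$, that is, when $v_j$ is a median of the velocities weighted by $a_l/|v_l|$. It is the only such boson when the inequality is strict. From here on $j$ denotes a minimizer and $\Omega=v_jk-i\gamma_*$.

The third result is that, for every $T>0$, {\em $\rho(k,\omega)$ is analytic in the strip $|{\rm Im}\,\omega|<\gamma_*$ for all real $k$, and is singular at $\omega=\Omega$ for almost all real $k$.} The retarded function equals $-2\pi i\rho$ plus the advanced function, which is analytic in the lower half plane. So $G$ continues to ${\rm Im}\,\omega>-\gamma_*$ and has the same singularity.

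To prove this, assume $\lambda_{j0}\ge0$; otherwise reflect $x$. Put $h=w_j/2$ and
\begin{equation}
H(k,t)=e^{i\Omega t}P_k(t)=e^{\gamma_*t}\int dy\,e^{-iky}P(v_jt+y,t).
\end{equation}
For $y\ge0$ one has $D-\gamma_*t\ge2hy$. For $y\le0$, $D-\gamma_*t$ is nonnegative and grows linearly outside an interval of length $O(t)$. Hence $H$ is analytic in $0<{\rm Im}\,k<h$ and continuous up to the boundary, and on the closed strip
\begin{equation}
|H(k,t)|\le e^{C(1+t^{1/3})},\qquad H(ih/2,t)\ge e^{-C(1+t^{1/3})}.
\label{eq:H}
\end{equation}
The lower bound holds because the integrand is positive for imaginary $k$, so that it suffices to keep $|y|\le1$. The upper bound at real $k$, with Eq.~(\ref{eq:S}), proves the analyticity of $\rho$.

The negative times in Eq.~(\ref{eq:S}) contribute a function analytic for ${\rm Im}\,\omega<\gamma_*$. Thus $S$ is singular at $\Omega$ exactly when
\begin{equation}
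{\cal L}_k(z)=\int_0^\infty dt\,e^{-zt}H(k,t)=\sum_{m\ge0}c_m(k)(1-z)^m,\qquad
c_m(k)=\int_0^\infty dt\,\frac{t^me^{-t}}{m!}\,H(k,t),
\end{equation}
is singular at $z=0$, where $z=-i(\omega-\Omega)$. For large $m$, the inequality $t^{1/3}\le m^{1/3}+tm^{-2/3}$ and Eq.~(\ref{eq:H}) give $|c_m(k)|\le e^{Cm^{1/3}}$ on the closed strip. Jensen's inequality gives $c_m(ih/2)\ge e^{-Cm^{1/3}}$. I now use subharmonicity, as in Hartogs' classical treatment of power series whose coefficients depend analytically on a parameter. A bounded analytic function in the strip, continuous up to the boundary, satisfies Poisson's inequality \cite{Ransford}
\begin{equation}
\ln|c_m(ih/2)|\le\int_{-\infty}^\infty dk\,\frac{\ln|c_m(k)|+\ln|c_m(k+ih)|}{2h\cosh(\pi k/h)}.
\end{equation}
Inserting the two bounds shows that
\begin{equation}
\int_{-\infty}^\infty dk\,\frac{C-m^{-1/3}\ln|c_m(k)|}{\cosh(\pi k/h)}
\end{equation}
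stays bounded as $m\to\infty$. Its integrand is nonnegative, so by Fatou's lemma the integrand has a finite lower limit for almost every $k$. For such $k$, $\limsup|c_m(k)|^{1/m}=1$, and ${\cal L}_k$ has a singular point on the circle $|z-1|=1$. It is analytic for ${\rm Re}\,z>0$, so that point is $z=0$. Since $f(\Omega)\ne0$ for $k\ne0$, the proof is complete.

The position of the singularity is therefore universal. Its nature depends on the dispersion of the longest lived boson, which I now take to be unique, $|\lambda_{j0}|<w_j$. Fix a small $c$. By Eqs.~(\ref{eq:E1}) and (\ref{eq:D}), the region $|y|>ct$ makes an exponentially small contribution to $H$ at real $k$. In the region $|y|\le ct$, Eq.~(\ref{eq:E3}) applies to every boson $l\ne j$.

Suppose first that the $j$th boson has no dispersion, $\varepsilon_j=v_jq$ and $a_j(q)=a_j$, so that $\Psi_j=a_j\ln\cosh(\kappa y/v_j)$. Suppose also that $\varepsilon_l'(q)\ne v_j$ for almost all $q$ when $l\ne j$. Let $t\to\infty$ at fixed $y$ in Eq.~(\ref{eq:E3}), written for the boson $l$. Since $t/y_l\to1/(v_j-v_l)$, the square bracket and $s(q_0)$ tend to limits independent of $y$. The phase $\theta_l$ is $t[v_jq-\varepsilon_l(q)]+qy$, and the cosine terms vanish by the Riemann-Lebesgue lemma. So $\Psi_l-w_l|y_l|$ tends to a constant. The integrand of $H$ is bounded by $Ce^{-(w_j-|\lambda_{j0}|)|y|}$, and dominated convergence gives
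\begin{equation}
\lim_{t\to\infty}e^{i\Omega t}P_k(t)=Z'\,B\!\left(\frac{a_j}{2}+\zeta,\frac{a_j}{2}-\zeta\right),
\qquad \zeta=\frac{v_j(\lambda_{j0}+ik)}{2\kappa},
\label{eq:survive}
\end{equation}
for every real $k$, with $Z'>0$ independent of $k$. In this case the leading singularity is still a pole term, and even the momentum dependence of its coefficient is that of Eq.~(\ref{eq:R}).

Suppose instead that $b_j\ne0$. Using Eq.~(\ref{eq:E2}) for the $j$th boson, in the region $|y|\le ct$
\begin{equation}
P=\exp\left\{-\gamma_*t-w_j\ell_j[F(\xi)+\mu\xi]+O(t^{1/5})\right\},\qquad
\xi={\rm sgn}(b_j)\frac{y}{\ell_j},\quad \mu={\rm sgn}(b_j)\frac{\lambda_{j0}}{w_j},
\end{equation}
with $|\mu|<1$. Differentiating the definition of $F$ gives $F''=2{\rm Ai}$, the Airy front familiar from harmonic chains \cite{Airy}, and direct integration gives $F(0)=-2{\rm Ai}'(0)$. As $F-|\xi|$ is bounded, $F(\xi)=\xi+2\int_\xi^\infty ds\,(s-\xi){\rm Ai}(s)$. Bound the integral of $P$ over this region from above by $2ct$ times the largest value, and from below by the contribution of a unit interval around the minimum of $F+\mu\xi$. The result is
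\begin{equation}
\ln P_0(t)=-\gamma_*t-Q\,t^{1/3}+O(t^{1/5}),\qquad
Q=w_j|b_j|^{1/3}\min_\xi\,[F(\xi)+\mu\xi].
\label{eq:Q}
\end{equation}
Since $F>0$ everywhere and $F>\xi$ for $\xi\ge0$, the minimum is positive for $\mu\le0$. It is concave in $\mu$, so it is also positive for small $\mu>0$ and vanishes for at most one value of $\mu$.

If $Q>0$, the inequality $|P_k|\le P_0$ shows that ${\cal L}_k$ and all its derivatives stay bounded as $z\to0$ in ${\rm Re}\,z>0$, for every real $k$. The singularity found above is then neither a pole nor a power law or logarithmic branch point, and is essential in this sense. If $Q<0$, then ${\cal L}_0(z)$ grows faster than any power of $1/z$ as $z\to0^+$, so the singularity at $k=0$ is again essential.

Both cases occur for the electron. Without spin, $\gamma_*=\pi T\alpha$ and $|\mu|=\alpha/(2+\alpha)$. At weak coupling $Q>0$, and any nonzero curvature $b_j$ removes the pole while leaving the lifetime unchanged. With spin, the slower right mover has $|\lambda_{j0}|/w_j=|2\alpha_<-u|/(1+2\alpha_<)<1$ and is the unique minimizer. The rate $\gamma_*=\pi T[\alpha+(1-u)/2]$ of Eq.~(\ref{eq:spin}) is therefore exact at all temperatures, including those far above the energy scale set by the range of the interaction. For a repulsive spin independent potential that is analytic in $q$, such as a Gaussian, the slower boson is the dispersionless spin mode. Equation~(\ref{eq:survive}) then holds at every momentum, with $a_j=\frac12$ and $\zeta=-u/4+iv_Fk/2\pi T$.

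These results have some limitations. The pole sum excludes $k=0$, where poles from different towers can merge and $\rho$ must be obtained by continuity. It also needs many terms when $T\ll|v_jk|$, where Eq.~(\ref{eq:peak}) and the zero temperature formulas are more convenient. For a curved dispersion I have established the singularity at $\Omega$ for almost every momentum rather than for every one, and I have not determined the other singularities on or below the line ${\rm Im}\,\omega=-\gamma_*$. The time after which the universal decay sets in depends on the potential and on $T$. Finally, unscreened Coulomb forces violate the assumed small $q$ behavior, and band curvature and backscattering lie outside the model.

\end{document}
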